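\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\centerline{{\large\bf THE M\lowercase{c}CUAIG--OTA CONJECTURE}}
\smallskip
\centerline{{\large\bf UP TO ONE EXTRA COMPONENT}}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
\noindent
Let $k$ be a positive integer. Does every large $3$-connected graph have a connected set of exactly $k$ vertices whose deletion leaves a $2$-connected graph?
McCuaig and Ota conjectured in 1994 that it does.
Kriesell found such a set when any number of components is allowed, and Tao recently proved the conjecture for cubic graphs.
We show that two components always suffice, in every $3$-connected graph with at least $(k+19)^{3k+9}$ vertices.
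The conjecture itself, which asks for one component, remains open.
\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple.
A nonempty set $X$ of vertices of a $3$-connected graph $G$ is {\em contractible} if $G[X]$ is connected and $G-X$ is $2$-connected.
Tutte~\cite{tutte} proved that every $3$-connected graph other than $K_4$ has a contractible set of size two, and many inductive arguments about $3$-connected graphs start from this fact.
McCuaig and Ota proposed the following extension.

\begin{conjecture}[\cite{mo}] \label{conj}
For every positive integer $k$, every sufficiently large $3$-connected graph has a contractible set of size $k$.
\end{conjecture}

The cases $k=3,4,5$ are due to McCuaig and Ota~\cite{mo}, Kriesell~\cite{k00} and Vlasova~\cite{vlasova}, respectively.
For $k\ge5$, Karpov~\cite{karpov} found a contractible set of size between $k$ and $2k-4$ in every $3$-connected graph with at least $2k+1$ vertices.
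Tao obtained the exact size in cubic graphs.

\begin{theorem}[{\cite[Corollary~2]{tao}}] \label{cubic}
Every $3$-connected cubic graph with at least $3\cdot2^{4k-1}-1$ vertices has a contractible set of size $k$.
\end{theorem}

For arbitrary graphs and arbitrary $k$, Kriesell obtained the exact size by giving up the connectedness of the set.

\begin{theorem}[\cite{k01}] \label{kriesell}
For every positive integer $k$, every sufficiently large $3$-connected graph $G$ has a set $X$ of $k$ vertices such that $G-X$ is $2$-connected.
\end{theorem}

Theorem~\ref{kriesell} permits $G[X]$ to have $k$ components, while Conjecture~\ref{conj} asks for one.
We do not prove the conjecture, but we bring the number of components down to two, with an explicit bound on the order of $G$.

\begin{theorem} \label{main}
Let $k$ be a positive integer, and let $G$ be a $3$-connected graph with at least $(k+19)^{3k+9}$ vertices.
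Then there exists $X\subseteq V(G)$ with $|X|=k$ such that $G[X]$ has at most two components and $G-X$ is $2$-connected.
\end{theorem}

In terms of contractions we obtain the following.

\begin{corollary}
Let $k$ and $G$ be as in Theorem~\ref{main}.
Then $G$ has one or two disjoint connected subgraphs, with exactly $k$ vertices in total, that can be contracted separately or together without destroying $3$-connectivity.
\end{corollary}

\begin{proof}
Take the components of $G[X]$.
Deleting any union of them leaves a $2$-connected graph, by Lemma~\ref{glue} below.
Hence no set of at most two vertices separates the contracted graph.
\end{proof}

The proof of Theorem~\ref{cubic} in \cite{tao} finds half of all sizes on each side of an edge, and combines the two sides by the pigeonhole principle.
We use this counting argument as well.
In a general graph, however, a contractible set may be forced to grow in long jumps, and so half of the sizes need not be available from a given vertex.
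We show that long jumps in one direction give many short steps in another, and that these short steps can be found below the size $k$.

We need a little terminology.
A set of vertices is {\em connected} if it induces a connected graph, and its {\em components} are defined likewise.
We write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$, and call them the neighbors of $X$.
A {\em $t$-fan} from a vertex $v\notin R$ to a set $R$ consists of $t$ paths from $v$ to $R$ that pairwise meet only in $v$ and have no internal vertex in $R$.
A {\em fan} is a $2$-fan.
A {\em $k$-path} is a path with $k$ vertices.
Loops and parallel edges created by contractions are discarded.

Here is the plan of the paper.
Section~\ref{sec:chains} collects basic properties of contractible sets.
In Section~\ref{sec:reversing} we compare nested families of contractible sets that grow in different directions.
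In Section~\ref{sec:counting} we use this comparison to find many sizes below $k$.
Section~\ref{sec:configurations} treats two configurations that yield the set required by Theorem~\ref{main}.
In Section~\ref{sec:proof} we show that a counterexample would contain one of them.
Section~\ref{sec:remarks} discusses possible strengthenings.

\section{Contractible sets and chains}
\label{sec:chains}

Theorem~\ref{main} is trivial for $k=1$, so we fix an integer $k\ge2$ from now on.

A graph is {\em nonseparable} if it is $2$-connected or isomorphic to $K_2$.
We use the following consequence of Menger's theorem throughout: if $H[R]$ is nonseparable, then $H$ is nonseparable if and only if every vertex outside $R$ has a fan to $R$.

A set $X\subseteq V(G)$ is {\em removable} if $G-X$ is nonseparable.
From now on {\em contractible} means nonempty, connected and removable.
This differs from the earlier definition only when $X$ misses just two vertices.
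A set is {\em good} if it is removable, has size $k$ and has at most two components.

\begin{lemma} \label{glue}
Let $U$ be a removable set in a $3$-connected graph $G$.
\begin{enumerate}
\item Every union of components of $U$ is removable.
\item If $X_1$ and $X_2$ are removable subsets of different components of $U$, then $X_1\cup X_2$ is removable.
\item Let $x\in U$, and let $D_1,\dots,D_t$ be distinct components of $U-\{x\}$.
If $X_i$ is removable and $x\in X_i\subseteq D_i\cup\{x\}$ for $1\le i\le t$, then $X_1\cup\dots\cup X_t$ is removable.
\end{enumerate}
\end{lemma}

\begin{proof}
A fan to $V(G)-U$ meets only one component of $U$.
If it avoids $x$, then it meets only one component of $U-\{x\}$.
So the required fans can be chosen in each component separately.
\end{proof}

\begin{lemma} \label{replace}
Let $H$ be a $2$-connected graph, and let $X\subseteq K\subseteq V(H)$.
Let $S\subseteq V(H)-K$ satisfy $N(K)\subseteq S$ and $|S|\ge2$.
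If $H-X$ has a cycle through all vertices of $S$, and every vertex of $K-X$ has a fan to $S$ in $H-X$, then $H-X$ is $2$-connected.
\end{lemma}

\begin{proof}
Every vertex outside $K\cup S$ has a fan to $S$ in $H$, and this fan avoids $K$.
Thus, after one vertex is deleted from $H-X$, the remaining vertices of $S$ lie in one component, and every other vertex has a path to one of them.
\end{proof}

The next lemma is in the spirit of the nonseparating ear decompositions of Cheriyan and Maheshwari~\cite{cm}; see also \cite{k00,schmidt}.
We include a proof of the form that we need.

\begin{lemma} \label{ear}
Let $X\subsetneq Y$ be contractible sets in a $3$-connected graph $G$, with no contractible set strictly between them.
Let $P=Y-X$ and $R=V(G)-Y$.
Then every vertex of $P$ has a neighbor in $X$, and either
\begin{enumerate}
\item $P$ is a single vertex with at least two neighbors in $R$, or
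\item $P$ induces a path with at least two vertices, exactly two edges join $P$ to $R$, and these edges join different ends of the path to different vertices of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=N(X)\cap P$, which is nonempty.
Call a connected subset of $P$ a {\em link} if it has at least two neighbors in $R$.
Links exist, because $G-X$ is nonseparable.
A minimal link $Q$ has one of the two forms described in the lemma, and so $Y-Q$ is removable.
The component of $Y-Q$ containing $X$ is contractible, and hence equals $X$.
Therefore every link contains $T$.
Fix a minimal link $Q$. It suffices to prove that $P=T$.

Suppose that $w\in P-T$, and take a $3$-fan from $w$ to $X\cup T\cup R$.
Its ends lie in $T\cup R$.
If two of them lie in $R$, then the fan contains a link disjoint from $T$.
If all three lie in $T$, let $q$ be the middle one on $Q$.
Then $Q-\{q\}$ together with the two paths of the fan that avoid $q$ is a link missing $q$.
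So the ends are $r\in R$ and $q,q'\in T$.
Extend $Q$ to a path with distinct ends $a,a'\in R$, named so that $a,q,q',a'$ occur in this order.
By symmetry we may assume that $r\ne a$.
The subpath from $a$ to $q$ and the paths of the fan to $q$ and $r$ contain a link missing $q'$, a contradiction.
\end{proof}

A {\em chain} is a sequence $X_1\subsetneq X_2\subsetneq\dots\subsetneq X_c$ of contractible sets, called its {\em members}.
Its {\em steps} are the sets $X_{i+1}-X_i$, and its {\em surplus} is $2c-|X_c|$.
The empty chain has surplus zero.
Deleting the last member of a chain decreases the surplus by at most one, and does not decrease it if the last step has at least two vertices.
A chain is an {\em $x$-chain} if $X_1=\{x\}$.
It is {\em small} if all its members have size less than $k$, and {\em saturated} if no contractible set lies strictly between consecutive members.

\section{Reversing chains}
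\label{sec:reversing}

A {\em triad} is a quadruple $(J,x,y,z)$, where $J$ is a $3$-connected graph or a triangle, and $x,y,z$ are pairwise adjacent vertices of $J$, called the {\em roots}.
The other vertices are {\em interior}.
A graph with a specified triangle is a triad if and only if every nonempty connected set of interior vertices has at least three neighbors.

An {\em $x$-set} of the triad is a contractible set of $J$ that contains $x$ and no other root.
The set consisting of $x$ and all interior vertices is the {\em full} $x$-set, and the other $x$-sets are {\em proper}.
An $x$-chain is {\em full} if it ends with the full $x$-set.
The same terms apply to $y$ and $z$.

The following lemma turns long steps from one root into many steps from another.
For planar graphs, chains from the three roots are related through Schnyder woods, which Ortlieb and Schmidt~\cite{os} used to study contractible sets.
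We do not assume planarity.

\begin{lemma} \label{triad}
Let $(J,x,y,z)$ be a triad with $s$ interior vertices.
Suppose that a saturated full $x$-chain has $e$ steps, and that $\varepsilon$ of them contain a neighbor of $y$.
Then there exists a full $z$-chain with at least $s-e+\varepsilon$ steps.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial.
Let $P$ be the first step.
By Lemma~\ref{ear}, every vertex of $P$ is adjacent to $x$.
Contract $P\cup\{x\}$ into $x$, and call the result $J'$.
Since $P\cup\{x\}$ is contractible, $(J',x,y,z)$ is a triad, and the remaining steps define a saturated full $x$-chain in it.
Let $Z_0,\dots,Z_t$ be the full $z$-chain in $J'$ given by induction.
We may assume that it is saturated.
It suffices to construct a full $z$-chain in $J$ with $t+|P|-1$ steps, and with one more if $y\in N(P)$.

Every interior vertex of $J'$ outside $Z_i$ has a fan to $\{x,y\}$ in $J'-Z_i$.
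In $J$, the path to $x$ may end in $P$ instead, and then it extends to $x$ by one edge.
In the sets defined below, a vertex of $P$ is added to $Z_i$ only if all its neighbors outside $P\cup\{x\}$ lie in $Z_i$.
So these fans survive, and we need only find fans for the vertices of $P$ that are not added.

Assume first that $P=\{u\}$.
Add $u$ to every $Z_i$ that contains $N(u)-\{x\}$.
If $u$ is not added to $Z_i$, then it has a neighbor $w\notin Z_i\cup\{x\}$.
The edge $ux$ and a path through $w$ to $y$ then form a fan.
If $y\notin N(u)$, we obtain a full $z$-chain with $t$ steps.
If $y\in N(u)$, we append $Z_t\cup\{u\}$.

Assume now that $P$ is a path $p_1\cdots p_d$ with $d\ge2$.
Let $a$ and $b$ be the neighbors of $p_1$ and $p_d$, respectively, outside $P\cup\{x\}$.
They are distinct, and both are adjacent to $x$ in $J'$.
By Lemma~\ref{ear}, they do not lie in the same step of $Z_0,\dots,Z_t$.
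So we may assume that some $Z_j$ contains $a$ but not $b$, and we choose $j$ maximum.
Take the sets
\[
Z_i\quad(i\le j),\qquad Z_j\cup\{p_1,\dots,p_i\}\quad(1\le i<d),\qquad Z_i\cup P\quad(i>j).
\]
They are connected.
A vertex of $P$ outside one of them has a fan consisting of its edge to $x$ and a path along $P$ and through $b$ to $y$.
This gives $t+d-1$ steps.
If $y\in N(P)$, then $b=y$ and $j=t$, and we append $Z_t\cup P$.
\end{proof}

Note that $\varepsilon\ge1$ whenever $s\ge1$.

In the rest of this section and in the next one, $G$ is a $3$-connected graph.
Let $C\subsetneq U$ be contractible sets.
We say that $U$ is a {\em $C$-string} if $U-C$ is connected and contains a vertex $v$ with the following property: for every $w\in U-C$, every component of $U-\{w\}$ meets $C\cup\{v\}$.
Such a vertex $v$ is a {\em terminal}.
An {\em $x$-string} is an $\{x\}$-string, and a {\em string} is an $x$-string for some $x$.
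Thus the blocks of a string are arranged in a row.

Two observations follow directly from the definition.
If $U$ is an $x$-string with terminal $v$, then it is a $v$-string with terminal $x$.
Moreover, it is a $C$-string for every contractible set $C$ with $x\in C\subsetneq U$ such that $U-C$ is connected.

\begin{lemma} \label{reverse}
Let $U$ be a $C$-string, and let $M=U-C$.
Then there exists a chain from $C$ to $U$, say with $e$ steps and last step $P$, such that the following hold.
\begin{enumerate}
\item No contractible set lies strictly between $U-P$ and $U$, and every vertex of $P$ is a terminal.
\item If $M$ is contractible, then there exists a chain ending with $M$ such that $U-W$ is connected for every member $W$.
This chain has at least $|M|-e+1$ members, and at least $|M|-e+2$ members if $|P|=1$ and $e\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=V(G)-U$.
Consider the set $M$ and, for all $w\in M$, the components of $U-\{w\}$ disjoint from $C$.
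All these sets contain a fixed terminal, and so they are nested.
Let $D$ be the smallest.
Then every vertex of $D$ is a terminal.
Since $G-C$ and all the graphs $G-w$ are nonseparable, every vertex of $D$ has a fan to $R$ in $G[D\cup R]$.
Hence $U-D$ is contractible.
Let $P$ be the last step of a saturated chain from $U-D$ to $U$.
Let $v$ be an end of $P$, and let $r\in R$ be adjacent to $v$.

We construct a graph $J$ from $G$ as follows.
Replace the edge $vr$ by an edge from $v$ to a new vertex $z$.
Then contract $C$ to a vertex $x$, contract $R$ to a vertex $y$, and make $x,y,z$ pairwise adjacent.

Suppose that a nonempty connected set $I\subseteq M$ has at most two neighbors in $J$.
If $y$ is not one of them, then in $G$ the set $I$ has at most two neighbors, or at most one neighbor outside $C$.
This is impossible, because $G$ is $3$-connected and $G-C$ is nonseparable.
So $y$ is one of them.
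The set $I$ also has a neighbor in $M\cup\{x\}$, and hence $v\notin I$.
Since $M$ is connected, this second neighbor is a vertex $w\in M$.
Then $I$ is a component of $U-\{w\}$ disjoint from $C\cup\{v\}$, although $v$ is a terminal.
Therefore $(J,x,y,z)$ is a triad.

The set $\{x\}\cup(M-P)$ is an $x$-set, and no $x$-set lies strictly between it and the full one.
Take a saturated full $x$-chain through it.
If a vertex of $M-P$ lies outside a member, then its fan to $\{y,z\}$ contains a fan to $R\cup P$ in $G$.
Since $G[R\cup P]$ is nonseparable, replacing $x$ by $C$ gives a chain in $G$ from $C$ to $U$ with last step $P$.
This proves Statement~1.

The step $P$ contains a neighbor of $y$.
If $P=\{v\}$ and $e\ge2$, then so does the preceding step, because it has two neighbors in $\{v,y,z\}$ and is not adjacent to $z$.
Apply Lemma~\ref{triad}, omit the member $\{z\}$, and delete $z$ from the other members.
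The resulting sets $W$ are connected, since $v$ is the only interior neighbor of $z$.
Every vertex of $M-W$ has a fan in $G-W$ to $C\cup R$ with one end in each of $C$ and $R$.
Hence $U-W$ is connected, and $W$ is removable if $M$ is.
This proves Statement~2.
\end{proof}

\begin{lemma} \label{hull}
Let $M$ be a minimal contractible set containing a nonempty set $T$, and let $Z$ be a connected set with $T\subseteq Z\subseteq M$.
Then every component of $M-Z$ has at most one neighbor outside $M$, and every vertex of $M-Z$ has a fan to $Z$ in $G[M]$.
\end{lemma}

\begin{proof}
If a component $D$ of $M-Z$ has two neighbors outside $M$, then it contains a path $Q$ such that $M-V(Q)$ is removable.
The component of $M-V(Q)$ containing $Z$ contradicts the minimality of $M$.
It follows that a $3$-fan from a vertex of $D$ to $V(G)-D$ has at least two ends in $Z$.
\end{proof}

\begin{lemma} \label{string}
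Let $U$ be a string with $|V(G)-U|\ge3$.
Then there exists a chain ending with $U$ whose surplus is positive, and remains positive when $U$ is deleted from the chain.
\end{lemma}

\begin{proof}
By Lemmas~\ref{reverse} and~\ref{ear}, some terminal has a neighbor outside $U$.
So $U$ is an $x$-string for a vertex $x$ that has a neighbor outside $U$.
Let $P$ be given by Lemma~\ref{reverse} for this $x$-string, and let $M$ be a minimal contractible set with $P\subseteq M\subseteq U$.

Assume first that $M=U$.
By Lemma~\ref{hull}, the connected set $U-P$ has at most one neighbor outside $U$.
By $3$-connectivity and Lemma~\ref{ear}, we have $|P|\ge2$ and $N(U)=\{r,r',r''\}$, where $r$ and $r'$ are adjacent in $U$ only to the two respective ends of $P$, and $r''$ has no neighbor in $P$.
Adding a triangle on $N(U)$ turns $G[U\cup N(U)]$ into a triad.
By Lemma~\ref{triad}, it has a full $r$-chain or a full $r'$-chain with at least $(|U|+1)/2$ steps.
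Omitting the first member and deleting the root from the others gives a chain in $G$ that ends with $U$ and has positive surplus.
Its last step has at least two vertices, because no vertex of $U$ has two neighbors outside $U$.
So this chain is as required.

Assume now that $C=U-M$ is nonempty.
Since $U-P$ is connected, every component of $M-P$ has a neighbor in $C$.
By Lemma~\ref{hull}, this is its only neighbor outside $M$.
It follows that $x\in C$ and that $C$ is connected.
Furthermore, $U-P$ is removable and every vertex of $M-P$ has a fan to $P$ in $G[M]$.
Hence $C$ is contractible.
Since $M$ contains a terminal, $U$ is both a $C$-string and an $M$-string.

Apply Lemma~\ref{reverse} to both.
We obtain chains from $C$ to $U$ and from $M$ to $U$, say with $e$ and $e'$ steps.
We also obtain a chain ending with $M$ that has at least $|M|-e+1$ members, and a chain ending with $C$ that has at least $|C|-e'+1$ members.
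Concatenation gives two chains ending with $U$ that have at least $|U|+2$ members in total.
One of them has surplus at least two, and is as required.
\end{proof}

\section{Counting sizes}
\label{sec:counting}

A chain with positive surplus may have most of its members above size $k$.
The next lemma is used to rearrange such a chain.
By a {\em subtree} of a rooted tree we mean a subtree containing the root.

\begin{lemma} \label{tree}
Let $T$ be a rooted tree with $c$ nodes, with positive integer weights of total $\omega\ge k$ on its nodes.
Assume that every path starting at the root has weight less than $k$.
Then either some subtree has weight $k$, or there is a nested sequence of at least $c-(\omega-k+1)/2$ distinct subtrees of weight less than $k$.
\end{lemma}

\begin{proof}
Assume that no subtree has weight $k$, and write $\omega(A)$ for the weight of $A$.
Fix a depth-first traversal of $T$.
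For $1\le i\le c$, let $A_i$ consist of the first $i$ nodes in preorder, and let $B_i$ consist of the last $i$ nodes in postorder.
These are subtrees.

We claim that $\omega(A_i)+\omega(B_j)\ne\omega+k$ for all $i,j$.
If $A_i\cup B_j=V(T)$, this holds because $A_i\cap B_j$ is a subtree.
Otherwise take a node $u\notin A_i\cup B_j$.
Every node of $A_i\cap B_j$ precedes $u$ in preorder and follows it in postorder, and so is an ancestor of $u$.
Hence $\omega(A_i\cap B_j)<k$, and the claim follows.

Consequently the numbers $\omega(A_i)$ with $\omega(A_i)\ge k$ and the numbers $\omega+k-\omega(B_j)$ with $\omega(B_j)\ge k$ are all distinct.
They lie between $k$ and $\omega$.
So one of the two sequences has at most $(\omega-k+1)/2$ terms of weight at least $k$.
\end{proof}

\begin{lemma} \label{many}
Suppose that there are $k$ small $x$-chains, each of surplus at least two, whose last members pairwise meet only in $x$.
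If every union of one member from each chain is contractible, then $G$ has a contractible set of size $k$.
\end{lemma}

\begin{proof}
Form a tree with a root of weight one and $k$ paths starting at the root, one for each chain, weighted by the sizes of its steps.
If the tree has $c$ nodes and weight $\omega$, then $2c-\omega\ge k+1$.
The second outcome of Lemma~\ref{tree} would give $k$ distinct positive integers less than $k$.
So the first outcome holds.
\end{proof}

Let $U$ be a contractible set and let $x\in U$.
For a block $B$ of $G[U]$, let $w_B$ be its vertex nearest to $x$, and let $D_B$ be the component of $U-\{w_B\}$ containing $V(B)-\{w_B\}$.
Since $G-w_B$ is $2$-connected,
\begin{equation} \label{branch}
\mbox{every vertex of $D_B$ has a fan to $V(G)-U$ that meets $U$ only in $D_B$.}
\end{equation}
Hence the union of the blocks on the way from $x$ to a given block is contractible, and so is an $x$-string.
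In particular, every path in $G[U]$ with at least two vertices lies in a string contained in $U$.

\begin{lemma} \label{shallow}
Let $U$ be the last member of an $x$-chain of surplus $f$, where $|U|\ge k$.
Assume that every $x$-string contained in $U$ has size less than $k$.
Then $U$ contains either a contractible set of size $k$ containing $x$, or a small $x$-chain with at least $(k+f-1)/2$ members.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_c$ be the given chain.
For each block $B$ of $G[U]$, list in order the nonempty intersections of the steps with $V(B)-\{w_B\}$, and regard the list as a path.
We assemble these paths into a tree with root $\{x\}$.
If $w_B=x$, then the path of $B$ hangs from the root.
Otherwise it hangs from the last node of the path of the block preceding $B$.
Weight each node by its size.
The tree has at least $c$ nodes and has weight $|U|$.
The union of a path starting at the root lies in an $x$-string, and so has size less than $k$.
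By Lemma~\ref{tree}, it suffices to show that the union $Y$ of any subtree is contractible.

Each nonempty set $X_i\cap V(B)$ is connected and contains $w_B$.
Hence $Y$ is connected.
Let $u\in U-Y$, and let $B$ be the block with $u\in V(B)-\{w_B\}$.
If $Y\cap D_B=\emptyset$, then \eqref{branch} gives a fan from $u$ to $V(G)-U$ avoiding $Y$.
Otherwise $Y\cap D_B=X_i\cap(V(B)-\{w_B\})$ for some $i$, where $w_B\in X_i$ and $u\notin X_i$.
A fan from $u$ to $V(G)-U$ in $G-X_i$ meets $U$ only in $D_B$, and so it avoids $Y$.
\end{proof}

\begin{lemma} \label{minimal}
Let $U$ be minimal among the $x$-strings of size at least $k$, and let $U$ be the last member of an $x$-chain of surplus $f$.
Then $U$ contains either a contractible set of size $k$ containing $x$, or a small $x$-chain with at least $(k+f-2)/2$ members.
If the last step of the given chain has at least two vertices, then the latter bound improves to $(k+f-1)/2$.
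\end{lemma}

\begin{proof}
We may assume that $|U|>k$.
Delete $U$ from the chain.
If the remaining chain is small, then it has $(|U|+f)/2-1\ge(k+f-1)/2$ members.
Otherwise apply Lemma~\ref{shallow} to it.
\end{proof}

A contractible set is {\em rich} if it has a contractible subset of size $k$, or has contractible subsets of at least $k/2$ different sizes less than $k$.

\begin{lemma} \label{rich}
Let $U$ be a contractible set with $|U|\ge k$ and $|V(G)-U|\ge3$.
If $U$ is a string, or contains a $k$-path, or is the last member of a chain of positive surplus, then $U$ is rich.
\end{lemma}

\begin{proof}
We use induction on $|U|$, and may assume that $|U|>k$.
Suppose first that $U$ is a string, and let $X_1,\dots,X_c$ be the chain given by Lemma~\ref{string}.
If $|X_{c-1}|\ge k$, then $X_{c-1}$ is rich by induction, and hence so is $U$.
Otherwise $X_1,\dots,X_{c-1}$ provide $c-1\ge k/2$ sizes.

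If $U$ is not a string, then by induction we may assume that it contains no string of size at least $k$, and hence no $k$-path.
So $U$ is the last member of a chain of positive surplus.
Every singleton is contractible, so we may assume that this is an $x$-chain for some $x$.
Now Lemma~\ref{shallow} applies.
\end{proof}

\begin{lemma} \label{two}
If a removable set has two rich components, then $G$ has a good set.
\end{lemma}

\begin{proof}
We may assume that the two components provide sets $A,B\subseteq\{1,\dots,k-1\}$ of sizes with $|A|+|B|\ge k$.
Then $a+b=k$ for some $a\in A$ and $b\in B$, and we apply Lemma~\ref{glue}.
\end{proof}

\begin{lemma} \label{root}
Let $U$ be the last member of an $x$-chain of surplus at least two, and assume that $x$ has at least two neighbors outside $U$.
Then $U$ contains a contractible set of size $k$ containing $x$, or a small $x$-chain of surplus at least two, or a rich set avoiding $x$.
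\end{lemma}

\begin{proof}
A small chain with at least $(k+1)/2$ members has surplus at least two.
We may assume that $|U|\ge k$.
By Lemma~\ref{shallow}, we may also assume that $U$ contains an $x$-string $S$ of size at least $k$.
Choose $S$ minimal. We may assume that $|S|>k$.
The set $M=S-\{x\}$ is contractible, because $x$ has two neighbors outside $S$.
Lemma~\ref{reverse} gives an $x$-chain ending with $S$ of surplus $2e+1-|M|$, and a chain ending with $M$ of surplus at least $|M|-2e+2$.
If the first surplus is at least three, then we are done by Lemma~\ref{minimal}.
Otherwise the second is positive, and $M$ is rich by Lemma~\ref{rich}.
\end{proof}

\section{Separators and necklaces}
\label{sec:configurations}

We shall need the following theorem of Mader.

\begin{theorem}[\cite{mader1}] \label{mader}
Every graph of average degree at least $12$ has a $4$-connected subgraph.
\end{theorem}

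\begin{theorem} \label{separator}
Let $G$ be a $3$-connected graph, and let $S\subseteq V(G)$ be nonempty.
If $G-S$ has at least $(k+18)|S|$ components, then $G$ has a good set.
\end{theorem}

\begin{proof}
We build a multigraph on $S$, starting with no edges, by examining the components $K$ of $G-S$ in turn.
If some two vertices of $N(K)$ are not yet joined by three internally disjoint paths in the multigraph, then we add an edge between one such pair and {\em reserve} $K$.
Edges have multiplicity at most three.
The underlying simple graph has no $4$-connected subgraph, since the last edge of such a subgraph would not have been added.
By Theorem~\ref{mader}, fewer than $18|S|$ components are reserved.

Any two neighbors of an unreserved component are joined by three internally disjoint paths that use only $S$ and reserved components.
Hence deleting any collection of unreserved components from $G$ leaves a $3$-connected graph.
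In particular, their union is removable, and remains so when one vertex of $S$ is added to it.

\medskip
\noindent{\bf Claim 1:} For every unreserved component $K$ there exist $x\in N(K)$ and an $x$-chain in $K\cup\{x\}$ of surplus at least two.

\noindent{\bf Proof of Claim 1:}
Choose distinct $x,z\in N(K)$.
Let $K'$ be the set of vertices of $K$ in the block of $G[K\cup\{x,z\}]+xz$ that contains $xz$.
Then $K'\ne\emptyset$.
Since $K$ is connected, each component of $K-K'$ has exactly one neighbor in $K'\cup\{x,z\}$, and this neighbor lies in $K'$.
So every vertex of $K-K'$ has a fan to $S-\{x,z\}$ avoiding $K'\cup\{x,z\}$.
It follows that $K'\cup\{x\}$ and $K'\cup\{z\}$ are removable.

Identify all vertices outside $K'\cup\{x,z\}$ to a vertex $y$, and make $x,y,z$ pairwise adjacent.
This gives a triad, because a nonempty subset of $K'$ has at least three neighbors in $G$ and at least two in the block.
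By Lemma~\ref{triad} and symmetry, we may assume that it has a full $x$-chain with at least $(|K'|+1)/2$ steps.
This chain has surplus at least two.
Its members are contractible in $G$, since $K'\cup\{x\}$ is removable.
$\Box$

\medskip
Suppose that $G$ has no good set.
By Lemma~\ref{two}, at most one unreserved component is rich.
For each of the other unreserved components, the chain in Claim~1 can be chosen small, by Lemma~\ref{root}.
There are at least $k|S|$ of these components, and so $k$ of the chains start at the same vertex.
Lemmas~\ref{glue} and~\ref{many} now give a contractible set of size $k$, a contradiction.
\end{proof}

The second configuration resembles a wheel whose rim is made of triads.
There we cannot cut the rim in two distant places, and so we have to keep track of the sets that do not cut it.

Let $(J,x,y,z)$ be a triad.
A contractible set $W$ of interior vertices is {\em harmless} if $J-(W\cup\{y\})$ has a path from $x$ to $z$ other than the edge $xz$.
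Contractible subsets of harmless sets are harmless.
Let $\beta(J)$ be the maximum surplus of a small chain of harmless sets.
These definitions are symmetric in $x$ and $z$.

\begin{lemma} \label{bead}
Let $(J,x,y,z)$ be a triad with at least $k$ interior vertices.
Then there exists either
\begin{enumerate}
\item an $x$-set or a $y$-set of size $k$, or
\item a small $y$-chain of $y$-sets with surplus at least two, or
\item a rich harmless set, or
\item a small $x$-chain of $x$-sets with at least $(k+1-\beta(J))/2$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that the first three outcomes fail.
Let $K$ be the set of interior vertices, and let $\beta=\beta(J)$.
If no singleton is harmless, then every path from $x$ to $z$ through $K$ contains all of $K$.
In that case $K$ induces a path whose vertices are all adjacent to $y$, and $x$ together with the first $k-1$ of them is an $x$-set.
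So $\beta\ge1$, and any small $x$-chain of $x$-sets with at least $k/2$ members gives the fourth outcome.

A proper $y$-set leaves a path from $x$ to $z$ through $K$, so its contractible subsets avoiding $y$ are harmless.
By Lemma~\ref{root}, every $y$-chain of proper $y$-sets has surplus at most one.

\medskip
\noindent{\bf Claim 1:} Let $(J',x,y,z')$ be a triad with $s\ge1$ interior vertices whose proper $y$-sets are proper $y$-sets of $J$.
Then every saturated full $x$-chain in $J'$ has surplus at least two.

\noindent{\bf Proof of Claim 1:}
Let the chain have $e$ steps.
Lemma~\ref{triad} gives a full $y$-chain in $J'$ with at least $s-e+1$ steps.
Without its last member, this chain has surplus at least $2(s-e+1)-s$.
Hence $s-2e+2\le1$, and so $2(e+1)-(s+1)\ge2$.
$\Box$

\medskip
Apply Claim~1 to $J$ itself, and delete the last member.
We obtain an $x$-chain of proper $x$-sets with positive surplus and more than $k/2$ members.
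If it is small, we are done.
Otherwise, by Lemma~\ref{shallow}, we may assume that its last member contains an $x$-string $U$ of size at least $k$.
Choose $U$ minimal.

Let $O=V(J)-(U\cup\{y\})$.
This set is connected and contains $z$.
Let $T$ be the set of vertices of $U-\{x\}$ that have a neighbor in $O$.
By $3$-connectivity, $T\ne\emptyset$.

Suppose that $T$ has only one neighbor $r$ in $O$.
Adding a triangle on $\{x,y,r\}$ turns $J[U\cup\{y,r\}]$ into a triad.
Its $x$-sets are contractible in $J$, because $U$ is.
Its proper $y$-sets are proper $y$-sets of $J$, by Lemma~\ref{replace} applied to $J-y$ with $S=\{x,r\}$.
Claim~1 and Lemma~\ref{minimal} then give a small $x$-chain in $U$ with at least $k/2$ members.
So we may assume that $T$ has at least two neighbors in $O$.

The set $U-\{x\}$ is contractible in $J$.
Let $M$ be a minimal contractible set with $T\subseteq M\subseteq U-\{x\}$, and let $C=U-M$.
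Let $Z$ be a tree in $J[M]$ that contains $T$ and has all its leaves in $T$.
By Lemma~\ref{hull}, every vertex of $M-V(Z)$ has a fan to $V(Z)$ in $J[M]$.

\medskip
\noindent{\bf Claim 2:} The set $C$ is contractible, and is the last member of an $x$-chain of positive surplus.

\noindent{\bf Proof of Claim 2:}
A component of $C$ not containing $x$ would have no neighbor other than $y$ in $J-M$.
So $C$ is connected.
The tree $Z$ has two neighbors in $O$, and for every $w\in V(Z)$ every component of $Z-w$ has a neighbor in $O$.
Hence $U-V(Z)$ is removable, and the fans to $V(Z)$ show that $C$ is removable.

We may assume that $C\ne\{x\}$.
Obtain $J'$ from $J-O$ by contracting $M$ to a vertex $z'$ and making $x,y,z'$ pairwise adjacent.
Since $J-M$ is $2$-connected and $C-\{x\}$ has no neighbor in $O$, this is a triad.
Its $x$-sets are contractible in $J$, because $C$ is.
By Claim~1, it suffices to show that every proper $y$-set $Y$ of $J'$ is removable in $J$.

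Every vertex of $C-(Y\cup\{x\})$ has a fan in $J[U]-Y$ to $M\cup\{x\}$, with one end $x$ and the other in $M$.
There is at least one such vertex.
Suppose that for some vertex $w$ the graph $J-Y-w$ has a component $A$ containing neither $x$ nor $z$.

Assume that $A$ meets $M$.
If $w\notin M$, then $M\subseteq A$.
But $M$ has a path to $x$ through $C-Y$ and a path to $z$ through $O$, and one of them avoids $w$.
If $w\in M$, then the fans to $V(Z)$ show that $A$ meets $Z$.
Then $A$ meets $T$, and so has a path to $z$ through $O$.
Both cases are impossible, and so $A\cap M=\emptyset$.
The fans to $M\cup\{x\}$ now show that $A\cap C=\emptyset$.
Hence $A\subseteq O$, and its neighbors in $J$ lie in $\{y,w\}$.
This contradicts $3$-connectivity.
$\Box$

\medskip
Thus $U$ is a $C$-string, and we apply Lemma~\ref{reverse}.
Let $e$ and $P$ be as in that lemma.
Put $\varepsilon=2$ if $|P|=1$ and $e\ge2$, and put $\varepsilon=1$ otherwise.
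Delete the last member from the chain ending with $M$, and let $\varphi$ be the surplus of the remaining chain.
Then
\[
\varphi\ge 2(|M|-e+\varepsilon-1)-(|M|-1)=|M|-2e+2\varepsilon-1.
\]
By the minimality of $M$, every remaining member $W$ misses a vertex of $T$.
Since $U-W$ is connected, $W$ is harmless.
If the remaining chain is not small, then $\varphi\le0$ by Lemma~\ref{rich}.
So $\varphi\le\beta$ in any case.

The chain of Claim~2, followed by the chain from $C$ to $U$, has surplus
\[
f\ge1+2e-|M|\ge2\varepsilon-\beta.
\]
We apply Lemma~\ref{minimal} to it.
If $|P|\ge2$, we obtain at least $(k+1-\beta)/2$ members.
If $\varepsilon=2$, we obtain at least $(k+2-\beta)/2$ members.
In the remaining case $|M|=e=1$, so $f\ge2$ and we obtain at least $k/2$ members.
Hence the fourth outcome holds.
\end{proof}

A {\em necklace of length $m$} in $G$ consists of distinct vertices $y,x_0,\dots,x_m$ and pairwise disjoint sets $K_1,\dots,K_m$ of other vertices, such that $|K_i|\ge k$ and $N(K_i)\subseteq\{x_{i-1},y,x_i\}$ for $1\le i\le m$.

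\begin{theorem} \label{necklace}
Every $3$-connected graph $G$ with a necklace of length $2k+14$ has a good set.
\end{theorem}

\begin{proof}
Suppose not, and let $m=2k+14$.
Every component of $K_i$ is adjacent to all of $x_{i-1},y,x_i$.
Let $(J_i,x_{i-1},y,x_i)$ be the triad obtained from $G[K_i\cup N(K_i)]$ by adding a triangle on $N(K_i)$.
Lemma~\ref{replace} has the following two consequences.
\begin{itemize}
\item[(a)] If $w$ is a common root of some of the triads, and a proper $w$-set is chosen in each of them, then the union of these sets is contractible in $G$.
\item[(b)] Let $1<j<m$, and let $X$ be a removable set of $G$ disjoint from $K_{j-1}\cup K_j\cup K_{j+1}\cup\{x_{j-1},y,x_j\}$.
If $W$ is harmless in $J_j$, then $X\cup W$ is removable in $G$.
\end{itemize}
For (a), start with $G-w$ and treat the triads one at a time, taking $S$ to be the two roots other than $w$.
These roots are joined by a path through the remaining interior vertices, and by another path outside the interior.
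For (b), take $H=G-X$ and $S=\{x_{j-1},y,x_j\}$.
The required cycle passes through $K_{j-1}$, $K_j-W$ and $K_{j+1}$.

By (a), the first outcome of Lemma~\ref{bead} holds for no $J_i$, with either order of the roots $x_{i-1},x_i$.
By (a) and Lemma~\ref{many}, the second outcome holds for at most $k-1$ indices.
Suppose that the third outcome holds for two indices in $\{2,\dots,m-1\}$ that differ by at least two.
By (b), a harmless set from either triad is removable in $G$, and so is the union of one from each.
The counting in Lemma~\ref{two} then gives a good set.
So the third outcome holds for at most two indices in $\{2,\dots,m-1\}$.

Call an index {\em ordinary} if it lies in $\{2,\dots,m-1\}$ and none of the first three outcomes holds for it.
At most $k+3$ indices are not ordinary.
Choose an ordinary index $j$ with $\beta=\beta(J_j)$ maximum.
Since $m=2(k+7)$, there are consecutive ordinary indices $i,i+1$ outside $\{j-1,j,j+1\}$.
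By Lemma~\ref{bead}, each of $J_i$ and $J_{i+1}$ has a small $x_i$-chain of $x_i$-sets with at least $(k+1-\beta)/2$ members.
Let $A$ and $A'$ be the sets of sizes of their members.
Let $b_1<\dots<b_c=b$ be the sizes in a small chain of harmless sets of $J_j$ with $2c-b=\beta$, and let $b_0=0$.

Take one member from each of the two $x_i$-chains, and at most one member from the third chain.
By (a) and (b), their union is removable, and it has at most two components.
Hence
\begin{equation} \label{avoid}
a+a'-1+b_t\ne k\qquad\mbox{for all $a\in A$, $a'\in A'$ and $0\le t\le c$.}
\end{equation}
Since $1\in A'$, the set $A$ avoids $k-b_1,\dots,k-b_c$.
So at most $b-c$ elements of $A$ are at least $k-b$.
Therefore
\[
A^*=\{1+b_t: 0\le t<c\}\cup\{a+b: a\in A,\ a+b<k\}
\]
is a subset of $\{1,\dots,k-1\}$ with at least $c+|A|-(b-c)=|A|+\beta$ elements.
Since $1\in A$, it follows from \eqref{avoid} that $A^*$ is disjoint from $\{k+1-a':a'\in A'\}$.
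Both sets lie in $\{1,\dots,k\}$, and so $|A|+|A'|+\beta\le k$.
But $|A|+|A'|\ge k+1-\beta$, a contradiction.
\end{proof}

\section{Deleting exactly $k$ vertices}
\label{sec:proof}

We use one more theorem of Mader.

\begin{theorem}[{\cite{mader2}; see \cite[Section~2]{survey}}] \label{sparse}
If $G$ is $3$-connected and the deletion of any edge destroys $3$-connectivity, then $G$ has average degree less than six.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ has no good set.
A good set of a spanning subgraph is a good set of $G$.
So by Theorem~\ref{sparse} we may assume that $G$ has average degree less than six.
Let $n=|V(G)|$, $\lambda=(k+19)^k$ and $b=12k\lambda$.
By Lemmas~\ref{rich} and~\ref{two},
\begin{equation} \label{paths}
\parbox{0.8\textwidth}{for every $2$-connected subgraph $R$ of $G$, at most one component of $G-V(R)$ contains a $k$-path.}
\end{equation}

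\noindent{\bf Claim 1:} Let $S\ne\emptyset$, and let $W$ be a union of components of $G-S$ that contains no $k$-path.
Then $|S|+|W|\le\lambda|S|$.

\noindent{\bf Proof of Claim 1:}
A depth-first search forest of $G[W]$ has fewer than $k$ levels.
Let $S_i$ be the union of $S$ and the first $i$ levels.
The vertices of the next level lie in different components of $G-S_i$.
So $|S_{i+1}|\le(k+19)|S_i|$ by Theorem~\ref{separator}.
$\Box$

\medskip
Fewer than $n/(2\lambda)$ vertices have degree greater than $12\lambda$.
Apply Claim~1 to the set of these vertices together with one other vertex.
We obtain a $k$-path, with vertex-set $A$ say, such that $|N(A)|\le b$.

\medskip
\noindent{\bf Claim 2:} The graph $G-A$ has at most $4b$ blocks.

\noindent{\bf Proof of Claim 2:}
Consider the forest whose nodes are the blocks and cutvertices of $G-A$.
Mark the cutvertices that lie in $N(A)$, and the blocks that contain a vertex of $N(A)$ other than a cutvertex.
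At most $b$ nodes are marked.
By $3$-connectivity, they include all nodes of degree at most one.
Mark also the nodes of degree at least three, so that at most $2b$ nodes are marked in total.
The unmarked nodes form at most $2b$ paths.
By $3$-connectivity, an unmarked block is a single edge.
An unmarked cutvertex cannot lie between two unmarked blocks, as it would have degree two in $G$.
So each of the paths contains at most one block.
$\Box$

\medskip
Let $H$ be a block of $G-A$ with at least $(n-k)/(4b)$ vertices, and let $U=V(G)-V(H)$ and $T=N(U)$.
Every component of $U-A$ has at most one neighbor in $H$, and hence meets $N(A)$.
So $U$ is connected and $3\le|T|\le b$.
Since $U$ contains a $k$-path, \eqref{paths} implies that
\begin{equation} \label{hit}
\parbox{0.8\textwidth}{every $2$-connected subgraph of $H$ containing $T$ meets every $k$-path of $H$.}
\end{equation}

Choose such a subgraph $R$ with as few vertices as possible and, subject to that, with as few edges as possible.
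By \eqref{hit} and Claim~1, $|V(R)|\ge|V(H)|/\lambda$.
Inside $R$, take a cycle through two vertices of $T$, and successively add a fan from each missing vertex of $T$.
By minimality, the result is $R$.
Hence $R$ has at most $2b$ vertices of degree at least three, and $|E(R)|\le|V(R)|+b$.
These vertices and the vertices of $T$ divide $R$ into at most $4b$ paths.
Let $Q=q_0q_1\cdots q_L$ be a longest of them. Then
\[
L\ge\frac{n-k}{16b^2\lambda}=\frac{n-k}{2304k^2\lambda^3}\ge50k^3.
\]
Let $Q^\circ=\{q_1,\dots,q_{L-1}\}$ and $R^-=R-Q^\circ$.

A {\em bridge} is a component of $H-V(R)$, or an edge in $E(H)-E(R)$ with both ends in $R$.
Its {\em attachments} are its neighbors or its ends, respectively.
By \eqref{hit}, any two attachments are joined through the bridge by a path with fewer than $k$ internal vertices.
So, by the choice of $R$,
\begin{equation} \label{span}
\mbox{if $q_i,q_j\in Q^\circ$ are attachments of the same bridge, then $|i-j|\le k$.}
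\end{equation}
For $0<i<L$, a vertex $w$ of $R^-$ is a {\em support} of $i$ if some bridge has both $q_i$ and $w$ as attachments.

\medskip
\noindent{\bf Claim 3:} Let $k<i$ and $i+k<j<L-k$.
If $w$ is a support of $i$ and $w'$ is a support of $j$, then $w=w'$.

\noindent{\bf Proof of Claim 3:}
We first extend $R^-$ to a nonseparable graph, using only new vertices from $U$.
If $R^-$ is not itself nonseparable, then its blocks are arranged in a row from $q_0$ to $q_L$.
Let $B$ be the block containing $q_0$, and let $t$ be the cutvertex of $R^-$ in $B$.
Suppose that $V(B)-\{t\}$ misses $T$.
Then $q_0$ has degree at least three in $R$, and so $B$ is $2$-connected.
Replacing $B$ by a path in $B$ from $q_0$ to $t$ contradicts the choice of $R$.
So $V(B)-\{t\}$ meets $T$, and the same holds at the other end.
A path through $U$ between these two vertices of $T$ gives the desired extension.

Suppose that $w\ne w'$.
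The two bridges involved are distinct, by \eqref{span}.
Add a path that runs from $w$ through the first bridge to $q_i$, along $Q$ to $q_j$, and through the second bridge to $w'$.
We obtain a $2$-connected subgraph $R_1$ of $G$.
By \eqref{span}, the paths $q_1\cdots q_{i-1}$ and $q_{j+1}\cdots q_{L-1}$ lie in different components of $G-V(R_1)$.
Each has at least $k$ vertices, contrary to \eqref{paths}.
$\Box$

\medskip
Call an index $i$ {\em free} if no bridge has attachments $q_h$ and $q_j$ with $0<h<i<j<L$.

\medskip
\noindent{\bf Claim 4:} Let $k<a$ and $a'=a+k(k+1)<L-k$. Then some index $i$ with $a\le i\le a'$ is free.

\noindent{\bf Proof of Claim 4:}
Suppose not.
Then no single vertex separates $\{q_1,\dots,q_a\}$ from $\{q_{a'},\dots,q_{L-1}\}$ in $H-V(R^-)$.
By Menger's theorem, this graph has two disjoint paths between the two sets, with no internal vertex in either set.
Reroute $Q$ along the first path.
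This turns $R$ into a $2$-connected subgraph of $H$ that contains $T$ and avoids the interior of the second path.
By \eqref{span}, that interior has at least $k$ vertices, contrary to \eqref{hit}.
$\Box$

\medskip
If some index $i$ with $k<i\le L/2$ has a support $y$, then by Claim~3 no index strictly between $L/2+k$ and $L-k$ has another support.
Otherwise the indices $i$ with $k<i\le L/2$ have no supports, and we let $y$ be any vertex of $R^-$.
In either case there are at least
\[
L/2-2k-1\ge(2k+15)(k+1)^2
\]
consecutive indices strictly between $k$ and $L-k$ with no support other than $y$.

Take $2k+15$ consecutive runs of $(k+1)^2$ of these indices.
By Claim~4, each run has a free index among its first $k(k+1)+1$ elements.
This gives free indices $i_0<\dots<i_{2k+14}$, any two of which differ by more than $k$.
Let $x_j=q_{i_j}$.
For $j\ge1$, let $K_j$ consist of the vertices of $Q$ strictly between $x_{j-1}$ and $x_j$, together with all components of $H-V(R)$ adjacent to them.
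Since the indices $i_j$ are free, the sets $K_j$ are disjoint.
They avoid $T$, and so $N(K_j)\subseteq\{x_{j-1},y,x_j\}$.
Thus $G$ has a necklace of length $2k+14$, contrary to Theorem~\ref{necklace}.
\end{proof}

\section{Remarks on sharpness}
\label{sec:remarks}

Apart from the bound on $|V(G)|$ and the number of components, the obvious strengthenings of Theorem~\ref{main} are false.

First, we cannot require $G-X$ to be $3$-connected.
If $G$ is cubic, then $G-X$ has a vertex of degree at most two.

Second, we cannot assume only that $G$ is $2$-connected with minimum degree at least three.
Take $m\ge k+2$ disjoint edges, and join two new vertices to all their ends.
A removable set of size $k$ contains neither of the new vertices, and so it has at least $k/2$ components.

Third, we cannot prescribe a vertex of $X$, even if any number of components is allowed.
Take $m\ge k+2$ disjoint $k$-paths and three new vertices $x,y,z$.
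Join $x$ to all vertices of the paths, join $y$ to the first vertex of each path, and join $z$ to the last.
This graph is $3$-connected.
A removable set of size at most $k$ that contains $x$ avoids $y$ and $z$, and contains every path that it meets.
Hence it equals $\{x\}$.

Finally, we record where the proof stops short of Conjecture~\ref{conj}.
A second component is used only in Lemma~\ref{two} and Theorem~\ref{necklace}.
A path joining the two components need not be removable together with them.
Restoring $2$-connectivity may force the deletion of further vertices, and we have no control over their number.

\bigskip
\noindent{\bf Acknowledgement:}
The use of two families that each realize half of the possible sizes is due to Tao~\cite{tao}.
Nested families of contractible sets were constructed from nonseparating ear decompositions by Schmidt~\cite{schmidt}.

\end{document}
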